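\documentclass[11pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
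\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Large deviations of an anomalous heat current]{Large deviations of the heat current in a superdiffusive chain between two thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an unpinned harmonic chain of $N$ particles with random exchanges of momenta, fixed ends and two Langevin thermostats. This is a standard model of anomalous heat conduction. We prove that the heat transferred in a time $t\gg N^{3/2}$ satisfies a large deviation principle with speed $t/\sqrt N$, and we determine the rate function. The limiting cumulant generating function does not depend on the coupling to the thermostats and is given by an explicit convex, non-local variational problem. It differs from the Bodineau--Derrida function of diffusive conductors. The noise strength is fixed: no kinetic limit is taken.
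\end{abstract}

\maketitle

\section{Introduction}

We consider $N$ unit masses joined by harmonic springs, without pinning and with fixed ends $q_0=q_{N+1}=0$. Each pair of neighbours exchanges momenta at the rings of an independent Poisson clock of rate $\ga>0$. Between the rings,
\begin{equation}\label{dyn}
\begin{split}
dq_x=p_x\,dt,\qquad dp_x=\Delta q_x\,dt&+\delta_{x,1}\big(-\ga_Lp_1\,dt+\sqrt{2\ga_LT_L}\,dW_L\big)\\
&+\delta_{x,N}\big(-\ga_Rp_N\,dt+\sqrt{2\ga_RT_R}\,dW_R\big).
\end{split}
\end{equation}
Here $\Delta$ is the discrete Laplacian, $W_L,W_R$ are independent Brownian motions and $\ga_L,\ga_R,T_L,T_R>0$.The chain starts from the Gibbs measure at temperature $T_L$. The heat delivered to the right thermostat is
$$
Q_t=\ga_R\int_0^t(p_N^2-T_R)\,ds-\sqrt{2\ga_RT_R}\int_0^tp_N\,dW_R .
$$

The exchanges conserve momentum, so they scatter long waves only weakly and Fourier's law fails \cite{BBO}. The mean current is of order $N^{-1/2}$ rather than $N^{-1}$ \cite{LMP}. Our subject is the law of $Q_t$, including its exponentially small tails. Put
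\begin{equation}\label{zeta}
\zeta(\la):=\la(T_L-T_R)+\la^2T_LT_R,\qquad -1/T_R<\la<1/T_L,
\end{equation}
so that $\zeta(\la)<1$. The main result, Theorem \ref{main} below, states that
\begin{equation}\label{lim}
\frac{\sqrt{\ga N}}{t}\log\bbE\,e^{\la Q_t}\longrightarrow\Lambda(\zeta(\la)),\qquad\text{as }N\to\infty,\ t/N^{3/2}\to\infty,
\end{equation}
and that the corresponding large deviation principle holds for all values of the current. The function $\Lambda$ contains no parameter of the model. It is analytic on $(-\infty,1)$, and it is determined by
\begin{equation}\label{var}
\Lambda\Big(-\sinh^2\frac\theta2\Big)=-\min_{a(0)=0,\ a(1)=\theta}\ \frac1{8\pi}\int_0^\infty\!\sqrt\ka\,d\ka\int_{-1}^1\big[\cosh(w_\ka-a)-1\big]du,\qquad\theta\ge0 .
\end{equation}
The minimum is over even, $2$-periodic profiles $a(u)$, and $w_\ka$ is the periodic solution of
\begin{equation}\label{wode}
w_\ka'=\ka\sinh(a-w_\ka).
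\end{equation}
There is one such equation for each long wave. The wave travels back and forth along the chain, and $1/\ka$ is its mean free path in units of $N$.

For a diffusive conductor, the additivity principle of Bodineau and Derrida \cite{BD}, see also \cite{BDGJL,ILW}, predicts \eqref{lim} with the factor $N$ in place of $\sqrt N$ and with $\Lambda$ a multiple of $\arcsin^2\sqrt\zeta$. This corresponds to minimizing $\int(a')^2du$ in \eqref{var}. For the present chain the optimal profile is still independent of time, but its cost is non-local, and we show that no choice of the conductivity recovers the diffusive formula.

The macroscopic effect of a thermostat on chains of this type was studied in \cite{BKO}, starting from the phonon Boltzmann equation of \cite{BOS}. When the diffusion coefficient is finite, the thermostat imposes a Dirichlet condition on the heat equation. For the unpinned chain that coefficient is infinite, and the kinetic equation leads to a fractional diffusion with an interface \cite{KOR}. The fractional heat equation was derived directly from the microscopic dynamics in \cite{JKO} for the infinite chain, and in \cite{KO} for a chain with free ends and two thermostats. The stationary covariance of \eqref{dyn} was computed, non-rigorously, in \cite{LMP}. All these results concern mean values. A law of large numbers was recently proved for a diffusive chain in \cite{KOS}, where it is also explained why large energies obstruct the usual entropy methods.

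The statistics of the current is known for ballistic harmonic chains \cite{KSD}. For anomalous conductors it has been studied numerically \cite{BDG} and in a model of independent L\'evy walkers \cite{DSD}. We do not know of an earlier large deviation theorem, or of a prediction of \eqref{var}, for a chain with anomalous conduction.

In the proof we condition on the clocks. The chain is then Gaussian, and $\bbE e^{\la Q_t}$ is expressed through a matrix Riccati equation with bounded solutions, so large energies play no role. We then derive a macroscopic Hamilton--Jacobi equation for a logarithmic determinant of the solution and study its long time behaviour.

Several ideas come from elsewhere. The determinant formula is a classical version of that of Levitov and Lesovik \cite{LL}, and the reduction to one parameter $\zeta$ is modelled on \cite{DDR}. The description of a thermostat by a $2\times2$ involution is borrowed from the theory of mesoscopic conductors \cite{Naz}. Spreading the counting field along the chain, and the self-averaging of the conditional generating function, appear in the physics literature on diffusive noisy fermions and bosons \cite{CRD,ABJSW}. Our local equilibrium lemma is a matrix analogue of the ergodic theorem of \cite{FFL}.

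We treat only fixed ends. With free ends the long waves are partly absorbed by the thermostats, as at the interface of \cite{BKO}, and we expect a different $\Lambda$.

\section{Preliminaries and the statement of the main result}

\subsection{The phase space}
We give the configurations $z=(q,p)$ the Euclidean norm
$$|z|^2=\sum_{x=1}^Np_x^2+\sum_{x=0}^N(q_{x+1}-q_x)^2 .$$
The operator $A(q,p)=(p,\Delta q)$ is then antisymmetric and $\|A\|\le2$. Let $e_x$ be the unit momentum at $x$, with $e_0=e_{N+1}=0$. Put
$$
v_x=\frac{e_{x+1}-e_x}{\sqrt2}\quad(0\le x\le N),\qquad \Ga_L=\ga_Le_1\otimes e_1,\quad\Ga_R=\ga_Re_N\otimes e_N,\quad\Ga=\Ga_L+\Ga_R,
$$
where $(a\otimes b)z=\lan b,z\ran a$. For $1\le x\le N-1$, the exchange of $p_x$ and $p_{x+1}$ is the reflection $U_x=1-2v_x\otimes v_x$. The reversal of momenta is denoted by $\cJ$. For a symmetric operator $Y$ let
\begin{gather*}
w_x(Y)=Yv_x-\lan v_x,Yv_x\ran v_x,\qquad \delta_xY=U_xYU_x-Y=-2\big(v_x\otimes w_x(Y)+w_x(Y)\otimes v_x\big),\\
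\cL Y=[Y,A]+\ga\sum_{x=1}^{N-1}\delta_xY .
\end{gather*}
We write $\{\cdot,\cdot\}$ for the anticommutator, $\|\cdot\|_1$ for the trace norm and $O_1(\eps)$ for an operator of trace norm $O(\eps)$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$.

\subsection{The transmission operator}\label{sec-T}
Fix the clocks. Given $\xi\in L^2[0,t]$, let $z_0=0$ and $\dot z=(A-\Ga)z+\sqrt{2\ga_R}\,\xi e_N$, with $z\mapsto U_xz$ at the rings. Define
$$\mathbf t\xi=(\sqrt{2\ga_L}\,p_1(\cdot),\,z_t)\in L^2[0,t]\oplus\bbR^{2N}.$$
The energy balance gives
$$\|\mathbf t\xi\|^2=\int_0^t\big(2\sqrt{2\ga_R}\,\xi p_N-2\ga_Rp_N^2\big)ds\le\|\xi\|^2 .$$
Thus $\cT=\mathbf t^*\mathbf t$ is a trace class operator with eigenvalues $1\ge\tau_1\ge\tau_2\ge\dots\ge0$. They are the fractions of the energy of an incoming signal that are not returned to the right thermostat.

\subsection{The variational problem}
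Macroscopic profiles on $[0,1]$ are identified with even functions on $\bbR/2\mathbb Z$. We write $\lan g\ran$ for the mean over this circle and $g=\sum_k\hat g(k)e^{i\pi ku}$. Let
$$
\fL=2^{-3/2}|\partial_u^2|^{3/4},\qquad\cE(f,g)=\lan g\,\fL f\ran,\qquad\cE(f)=\cE(f,f).
$$
Let $\bbH$ be the space of even $H^{3/4}$ functions, with $\|f\|_\bbH^2=\cE(f)+\|f\|_\infty^2$. It is an algebra, compactly embedded in the continuous functions. Let $\bbH_0=\{g\in\bbH:g(0)=g(1)=0\}$.

Put $\fm(d\ka)=\sqrt\ka\,d\ka/(2\pi)$ on $(0,\infty)$. The operator $R_\ka=\ka(\ka-\partial_u)^{-1}$ is a convolution with a probability density. Since $\int_0^\infty\sqrt\ka\,b^2(\ka^2+b^2)^{-1}d\ka=\pi|b|^{3/2}/\sqrt2$, for real $f,g\in\bbH$ we have
\begin{equation}\label{ER}
\cE(f,g)=\int\lan g(1-R_\ka)f\ran\,d\fm,\qquad\cE(f)=\int\|(1-R_\ka)f\|_{L^2}^2\,d\fm .
\end{equation}
For real $a\in\bbH$, the period map of \eqref{wode} is a contraction. So \eqref{wode} has a unique periodic solution $w_\ka$, and $\min a\le w_\ka\le\max a$. Set
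$$
\cS(a)=\frac12\int\lan\cosh(w_\ka-a)-1\ran\,d\fm,\qquad S(\theta)=\inf\{\cS(a):a\in\bbH,\ a(0)=0,\ a(1)=\theta\}.
$$

\subsection{Formulation of the main result}
Throughout, $t=t_N$ is any sequence with $t/N^{3/2}\to\infty$, and $b_N:=t/\sqrt{\ga N}$.

\begin{thm}\label{main}
There is a finite measure $\nu$ on $[0,1]$, independent of $\ga,\ga_L,\ga_R,T_L,T_R$ and $(t_N)$, such that the following holds with
$$\Lambda(\zeta):=-\int\tau^{-1}\log(1-\zeta\tau)\,\nu(d\tau),\qquad\zeta<1 .$$
\begin{itemize}
\item[i)] For $-1/T_R<\la<1/T_L$ we have $b_N^{-1}\log\bbE e^{\la Q_t}\to\Lambda(\zeta(\la))$. The variables $Q_t/b_N$ satisfy the large deviation principle on $\bbR$ with speed $b_N$ and rate function
$$I(j)=\sup_{-1/T_R<\la<1/T_L}\big\{\la j-\Lambda(\zeta(\la))\big\}.$$
\item[ii)] For all $\theta\ge0$ we have $\Lambda(-\sinh^2(\theta/2))=-S(\theta)$, and the infimum $S(\theta)$ is attained at a unique profile. This identity determines $\Lambda$ and $\nu$.
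\item[iii)] For every $\varphi\in C^1[0,1]$ with $\varphi(0)=0$,
$$b_N^{-1}\log\bbE\exp\sum_i\varphi(\tau_i)\to2\int\tau^{-1}\varphi(\tau)\,\nu(d\tau).$$
\item[iv)] We have $0<S(\theta)\le C\theta^{3/2}$ for $\theta>0$. Consequently there is no interval on which $\Lambda$ is a multiple of $\arcsin^2\sqrt\zeta$.
\end{itemize}
\end{thm}

Since $(t_N)$ is arbitrary, the theorem covers the order of limits $t\to\infty$ first and then $N\to\infty$, with $\limsup$ or $\liminf$ in $t$. For $0<\zeta<1$ the function $\Lambda$ is described only as the analytic continuation of ii). We do not decide whether $I$ has linear branches; the proof covers both possibilities.

The second order expansion $\cS(a)\approx\cE(a)/4$ gives
$$\Lambda'(0)=\min_{h(0)=0,\,h(1)=1}\cE(h)=\frac{\pi^{3/2}}{8(\sqrt8-1)\sum_{k\ge1}k^{-3/2}},$$
in agreement with the mean current found in \cite{LMP}.

\section{Some auxiliaries}

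\subsection{The Riccati equation}
From now on the clocks are read backwards: we say that $x$ rings at time $s$ if its clock rings at $t-s$. The reversed clocks are again Poisson.

\begin{lm}\label{ric}
For $\zeta<1$ let $D_0=1$, let
\begin{equation}\label{D}
\dot D=[A,D]+\{\Ga_L,1-D\}-\{\Ga_R,D\}+2\zeta D\Ga_RD
\end{equation}
between the rings, and let $D\mapsto U_xDU_x$ when $x$ rings. Then $0\le D\le1$, and $X_s:=\zeta\int_0^s\tr(\Ga_RD)\,ds'$ satisfies
$$
X_t=-\frac12\sum_i\log(1-\zeta\tau_i).
$$
If $\zeta=\zeta(\la)$, then $X_t=\log\bbE[e^{\la Q_t}\,|\,\mathrm{clocks}]$.
\end{lm}
\begin{proof}
If $Dy=0$, then $\lan y,\dot Dy\ran\ge0$. If $Dy=y$, then $\lan y,\dot Dy\ran=-2(1-\zeta)\lan y,\Ga_Ry\ran\le0$. So the convex set $\{0\le D\le1\}$ is invariant.

Let $\la_L=0$ and $\la_R=\la$. Suppose that $H_0=0$, $c_0=0$, that $H\mapsto U_xHU_x$ at the rings, and that between them
$$
\dot H=[H,A]+\sum_{b=L,R}\Big(2T_b(H-\la_b)\Ga_b(H-\la_b)-\{\Ga_b,H-\la_b\}\Big),\qquad\dot c=\sum_{b=L,R}T_b\tr\Ga_b(H-\la_b).
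$$
By It\^o's formula, given the clocks, $\exp(\la Q_s+\frac12\lan z_s,H_{t-s}z_s\ran+c_{t-s})$ is a stochastic exponential whose integrand is linear in $z$. Hence it is a martingale. Averaging over the Gibbs measure, we get $\log\bbE[e^{\la Q_t}|\,\mathrm{clocks}]=c_t-\frac12\log\det(1-T_LH_t)$, provided $T_LH_t<1$.

Put $a=\la T_L<1$, $W=(1-aD)^{-1}$ and $\tilde H=\la(1-D)W$. Then
\begin{gather*}
\dot{\tilde H}=-\la(1-a)W\dot DW,\qquad 1-T_L\tilde H=(1-a)W>0,\\
\tilde H-\la=-\la(1-a)DW,\qquad1-T_R(\tilde H-\la)=(1-\zeta D)W .
\end{gather*}
We also have $\cJ A\cJ=-A$. Substituting \eqref{D} shows that $H=\cJ\tilde H\cJ$ solves the equation above, and that the derivative of $c-\frac12\log\det(1-T_LH)$ is $\zeta\tr\Ga_RD$. This proves the last claim.

The computation is also valid for $T_L=0$, $T_R=1$, $\la=-\zeta$. In that case $z_0=0$ and $-Q_t=\frac12\|\mathbf t\dot W_R\|^2$, which gives the formula in terms of $\tau_i$.
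\end{proof}

\subsection{The damped chain and its Dirichlet form}
Put $n=N+1$ and
$$u_x=\frac{x+1/2}n,\qquad\om_j=2\sin\frac{\pi j}{2n},\qquad c_j(x)=\sqrt{2/n}\,\cos(\pi ju_x),\qquad c_0=n^{-1/2}.$$
Expand $p_x$ in the functions $\sqrt{2/n}\sin(\pi jx/n)$, and $q_{x+1}-q_x$ in the $c_j$. This gives orthonormal coordinates $(\hat r_j,\hat p_j)$, $1\le j\le N$. In them $A$ is the rotation with frequency $\om_j$, and $\lan v_x,z\ran=2^{-1/2}\sum_j\om_jc_j(x)\hat p_j$.

Let $\Ga_0=2\ga\sum_{x=0}^Nv_x\otimes v_x$ and $B=A-\Ga_0$. On the $j$-th mode, $B$ is an oscillator with friction $\ga\om_j^2$, so that
\begin{equation}\label{decay}
\|e^{sB}\|\le Ce^{-c\om_j^2s}\quad\text{on the $j$-th mode}.
\end{equation}
The operator $\cG(W)=\int_0^\infty e^{sB^T}We^{sB}ds$ is the solution of $B^T\cG+\cG B=-W$. For symmetric $Y$ we have
\begin{equation}\label{LB}
\cL Y=B^TY+YB+4\ga\sum_{x=1}^{N-1}\lan v_x,Yv_x\ran\,v_x\otimes v_x+2\ga\sum_{x\in\{0,N\}}\{v_x\otimes v_x,Y\}.
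\end{equation}
For $g:\{0,\dots,N\}\to\bbR$ define
\begin{gather*}
V_g=\sum_xg_xv_x\otimes v_x,\qquad\cP g=4\ga\cG(V_g)=:\sum_xg_x\cP_x,\qquad P_{xy}=\lan v_y,\cP_xv_y\ran,\\
\cE_N(g,h)=\frac12\sum_{x,y}P_{xy}(g_x-g_y)(h_x-h_y).
\end{gather*}
We have $\cP_x\ge0$ and $\sum_x\cP_x=\cG(2\Ga_0)=1$, hence $\|\cP g\|\le\|g\|_\infty$. The matrix $P$ is symmetric by time reversal. A profile $f$ is sampled as $f_x=f(u_x)$. The word \emph{polynomial} will mean an even real trigonometric polynomial. Let $\hat g_k=n^{-1}\sum_xg_x\cos(\pi ku_x)$.

\begin{lm}\label{form}
We have $\tr\cP_x=2N/n$. For every $g$,
\begin{equation}\label{coer}
\sum_x|(\cP g-g_x)v_x|^2=\cE_N(g)\ge cN^{-1/2}\sum_{k=1}^Nk^{3/2}\hat g_k^2 .
\end{equation}
In particular $\|g\|_\infty^2\lesssim N^{1/2}\cE_N(g)$ if $g_0=0$. For polynomials $f,g$ we have $2\ga\sqrt{\ga n}\,\cE_N(f,g)\to\cE(f,g)$, and
\begin{equation}\label{ptw}
|\lan v_x,(\cP f-f_x)v_x\ran|+|(\cP f-f_x)v_x|^2\le C_fN^{-3/2},\qquad0\le x\le N .
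\end{equation}
\end{lm}
\begin{proof}
Let $k_j(s)$ be the $\hat p_j\hat p_j$ entry of $e^{sB}$. Its Laplace transform is $\sigma/(\sigma^2+\ga\om_j^2\sigma+\om_j^2)$. Put
$$\mathsf s=\om_j^2+\om_l^2,\qquad\mathsf d=\om_j^2-\om_l^2,\qquad\mathsf p=\om_j^2\om_l^2 .$$
A residue computation gives $\int_0^\infty k_jk_l\,ds=2\ga\mathsf p/(\mathsf d^2+2\ga^2\mathsf{ps})$. For $j=l$ this equals $1/(2\ga\om_j^2)$. The $\hat r_j$ component contributes the same amount to $\int|e^{sB^T}v_x|^2ds$, so $\tr\cP_x=2\sum_{j\ge1}c_j(x)^2=2N/n$.

Let $T^g_{jl}=\sum_xg_xc_j(x)c_l(x)$, which equals $\hat g_{j-l}+\hat g_{j+l}$ for $j,l\ge1$. We have $\sum_yP_{xy}=|v_x|^2$ and $\sum_xg_xh_x|v_x|^2=\sum_{j,l\ge0}T^g_{jl}T^h_{jl}\,\mathsf s/4$. Subtracting $\sum g_xh_yP_{xy}$, we find
\begin{equation}\label{exact}
\cE_N(g,h)=\sum_{j,l=0}^NT^g_{jl}T^h_{jl}\,\mathsf e_{jl},\qquad\mathsf e_{jl}=\frac{\mathsf d^2(\mathsf s+2\ga^2\mathsf p)}{4(\mathsf d^2+2\ga^2\mathsf{ps})},\quad\mathsf e_{00}=0 .
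\end{equation}

Pairing the equation for $G=\cP g$ with $G$ gives $\sum|Gv_x|^2=\sum g_x\lan v_x,Gv_x\ran$. This is equivalent to the equality in \eqref{coer}.

Since $\lan v_x,v_{x+1}\ran=-1/2$ and $B$ is bounded, we have $P_{x,x+1}\ge c$. Therefore
\begin{equation}\label{nn}
\cE_N(g)\gtrsim\sum_x(g_{x+1}-g_x)^2\gtrsim n^{-1}\sum_{k=1}^Nk^2\hat g_k^2 .
\end{equation}
This controls the terms $k\ge\delta n$ in \eqref{coer}, for a small fixed $\delta$. If $k<\delta n$ and $\sqrt{kn}\le j\le2\sqrt{kn}$, then $\mathsf e_{j,j+k}\asymp k/n$. Keep only these terms in \eqref{exact} and use $(a+b)^2\ge a^2/2-b^2$. We obtain
$$
n^{-1/2}\sum_{k<\delta n}k^{3/2}\hat g_k^2\lesssim\cE_N(g)+\sum_{l\le N}\hat g_l^2\sum_{k\le l^2/n}\frac kn\lesssim\cE_N(g),
$$
where the last step uses \eqref{nn}. This proves \eqref{coer}. The bound on $\|g\|_\infty$ follows by Cauchy--Schwarz.

For a polynomial $f$, the matrix $T^f$ is banded. For fixed $k$ we have $\mathsf e_{j,j+k}\lesssim\min\{(j+1)^2/n^2,\,j^{-2}\}$, and
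$$2\ga n\,\mathsf e_{j,j+k}\to\frac{\ka(\pi k)^2}{\ka^2+(\pi k)^2}\qquad\text{if }\ga n\om_j^2\to\ka .$$
The convergence of $\cE_N$ follows from \eqref{ER} by dominated convergence of Riemann sums. Taking for $h$ the indicator of $x$ in \eqref{exact} gives $|\sum_yP_{xy}(f_y-f_x)|\le C_fN^{-3/2}$. This is the first bound of \eqref{ptw}. Finally, the Kadison--Schwarz inequality $(\cP g)^2\le\cP(g^2)$ gives $|(\cP f-f_x)v_x|^2\le\sum_yP_{xy}(f_y-f_x)^2$. The right side is $O(N^{-3/2})$ by the first bound, applied to $f$ and $f^2$.
\end{proof}

\subsection{Long waves}
We use the complex coordinates $(\hat r_{|j|}+i\,\mathrm{sgn}(j)\hat p_{|j|})/\sqrt2$, $0<|j|\le N$. In them $A=\mathrm{diag}(-i\om_j)$, the operator $\cJ$ maps $j$ to $-j$, and $v_x$ has coordinates $i\om_jc_j(x)/2$. With $\ka_j=\ga n\om_j^2$ we have $n\Ga_0=\mathrm{diag}(\ka_j)(1-\cJ)/2$.

A \emph{symbol} $a(u,\ka)$ is a trigonometric polynomial in $u$, not necessarily even, whose coefficients are continuous and compactly supported in $\ka\in(0,\infty)$. Put
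$$\Op(a)_{jl}=\hat a\big(j-l,\tfrac12(\ka_j+\ka_l)\big).$$
A real symbol gives a real symmetric operator. For matrices, $o(1)$ denotes a matrix whose norm tends to zero and which is supported on modes with $\ka_j$ in a fixed compact subset of $(0,\infty)$. There are $O(\sqrt N)$ such modes, and the projection of $v_x$ on them has norm $O(N^{-3/4})$.

\begin{lm}\label{op}
Let $a,b$ be symbols, $f$ a polynomial and $\chi=\chi(\ka)$ a symbol.
\begin{itemize}
\item[1)] $\Op(a)\Op(b)=\Op(ab)+o(1)$ and $\cJ\Op(a)\cJ=\Op(a(-\cdot,\cdot))$. For real $a$ we have $\limsup\|\Op(a)\|\le\sup|a|$.
\item[2)] $4\ga n\Op(\chi)V_f=\Op(\ka\chi f)(1-\cJ)+o(1)$, and $\Op(\chi f)v_x=f_x\Op(\chi)v_x+o(N^{-3/4})$.
\item[3)] If $nW=\Op(\ka a)+\Op(b)\cJ+o(1)$, then $\cG(W)=\Op(R_\ka a)+o(1)$.
\item[4)] $2\ga\sqrt{\ga n}\sum_xf_x\lan v_x,\Op(a)v_x\ran\to\int\lan fa\ran\,d\fm$. Uniformly in $x$,
$$N^{3/2}|\lan v_x,\Op(a)v_x\ran|\le C\int\sup_u|a|\,d\fm+o(1).$$
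\end{itemize}
\end{lm}
\begin{proof}
The matrices are banded, and $\ka_j-\ka_l\to0$ within the band. This gives the two identities of 1). For the norm, note that $\|\Op(a)\|^k\le Ck\sup|a|^k+o(1)$ for each $k$, and let $k\to\infty$.

On the relevant modes we have
\begin{gather*}
(V_f)_{jl}=\tfrac14\om_j\om_l\big(\hat f(j-l)+\hat f(j+l)\big),\\
(\Op(a)v_x)_j=\frac{i\om_j}{2\sqrt{2n}}\Big(a(-u_x,\ka_j)e^{i\pi ju_x}+a(u_x,\ka_j)e^{-i\pi ju_x}\Big)+o(1/n).
\end{gather*}
These formulas give 2) and the bound in 4). The sum in 4) is $\tr(V_f\Op(a))$. By 2) it is a Riemann sum, and the modes have density $\sqrt{n/\ga}\,d\ka/(\pi\sqrt\ka)$.

For 3), let $Y=\Op(R_\ka a)$. Since $[Y,A]_{jl}=i(\om_j-\om_l)Y_{jl}$, we have
$$n(B^TY+YB+W)=\Op(b')\cJ+o(1)$$
for some symbol $b'$. The matrix $Y'=\mathrm{diag}(2in\om_j)^{-1}\Op(b')\cJ$ has norm $O(n^{-1/2})$, and it satisfies $n(B^TY'+Y'B)=\Op(b')\cJ+o(1)$. So $Y-Y'$ solves the equation for $\cG(W)$ with an error $o(1)/n$. By \eqref{decay}, $\cG$ has norm $O(n)$ on matrices supported on these modes.
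\end{proof}

\subsection{The macroscopic functional}
Let $\eps_0=1/64$, and let $f\in\bbH$ and a continuous even $\rho$ satisfy $\|f\|_\infty\le\eps_0$, $\|\rho\|_\infty<4$. Both may be complex. By contraction, the equation
\begin{equation}\label{psi}
\psi_\ka=\psi^0_\ka+R_\ka(\rho\psi_\ka^2),\qquad\psi_\ka^0:=(R_\ka-1)f,
\end{equation}
has a unique solution with $\|\psi_\ka\|_\infty\le4\eps_0$. It satisfies $\|\psi_\ka\|_{L^p}\le2\|\psi^0_\ka\|_{L^p}$ for $p=2,\infty$. Define
$$
\Psi(f,\rho)=\int\lan\rho R_\ka(\rho\psi_\ka^2)\ran\,d\fm,\qquad\Phi(f,\rho)=-\cE(f,\rho)+\Psi(f,\rho).
$$
The term $\cE(f,\rho)$ makes sense if $\rho\in\bbH$, or if $\fL f$ is a finite measure. By \eqref{ER}, $\Psi$ is holomorphic and $|\Psi|\le C\|f\|_\bbH^2$. For $\|f\|_\bbH\le\eps_0/2$ and $\|\rho\|_\infty\le3$, Cauchy's estimates therefore give
\begin{equation}\label{cauchy}
\|\partial_f\partial_\rho\Psi\|\le C\|f\|_\bbH,\qquad\|\partial_\rho\Psi\|+\|\partial_\rho^2\Psi\|\le C\|f\|_\bbH^2 .
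\end{equation}
Here the directions $f$ and $\rho$ carry the norms of $\bbH$ and $L^\infty$, respectively.

\begin{lm}\label{S}
The infimum $S(\theta)$ is attained at a unique $a_\theta$, which is real analytic in $\theta\in\bbR$. Moreover $S$ is real analytic and $0<S(\theta)\le C\theta^{3/2}$ for $\theta>0$.
\end{lm}
\begin{proof}
Write $d=w_\ka-a$. The linearization $\partial_u+\ka\cosh d$ of \eqref{wode} has an inverse of norm at most $1/\ka$ in $L^\infty$. So $w_\ka$ extends holomorphically to an $L^\infty$ neighbourhood of $a$ that does not depend on $\ka$. In this neighbourhood $c=\sinh d/d$ is bounded and $\mathrm{Re}\,c\ge1/2$. With $\bar a=R_\ka a$ we have
$$(w_\ka-\bar a)'=-\ka c\,(w_\ka-a)-\ka(\bar a-a).$$
Testing with the conjugate of $w_\ka-\bar a$ gives $\|d\|_{L^2}\le C\|(1-R_\ka)a\|_{L^2}$. By \eqref{ER}, $\cS$ is finite and real analytic on $\bbH$.

For every periodic function $\pi(u)$, equation \eqref{wode} yields
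$$\lan\cosh d\ran=\big\lan(1-\pi)e^d+\pi e^{-d}-2\pi w_\ka'/\ka\big\ran .$$
Take for $\pi$ the periodic solution of $2\pi'=\ka(\pi e^{-d}-(1-\pi)e^d)$, which has values in $[0,1]$. Keep it fixed and differentiate twice in a direction $b\in\bbH$. Denote by $\dot w$ the first variation of $w_\ka$. The terms containing the second variation cancel, and the result is
$$\big\lan\big((1-\pi)e^d+\pi e^{-d}\big)(\dot w-b)^2\big\ran .$$
Since $\dot w'=\ka\cosh d\,(b-\dot w)$, we have
$$\|(1-R_\ka)b\|_{L^2}\le\|b-\dot w\|_{L^2}+\|\dot w'\|_{L^2}/\ka\le C\|b-\dot w\|_{L^2}.$$
Hence $\cS''(a)[b,b]\ge c\,\cE(b)$, where $c>0$ depends only on $\max a-\min a$.

So on $\{a(0)=0\}$ the functional $\cS$ is strictly convex, with its minimum $\cS(0)=0$, and it grows at least linearly in $\|a\|_\bbH$. The minimizer $a_\theta$ therefore exists and is unique. It is analytic in $\theta$ by the implicit function theorem.

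For $a=\theta|u|$ on $[-1,1]$, the maximum principle applied to $d'=-a'-\ka\sinh d$ gives $|\sinh d|\le\theta/\ka$. Thus
$$S(\theta)\le\tfrac12\int\big(\sqrt{1+\theta^2/\ka^2}-1\big)d\fm=C\theta^{3/2}.\qedhere$$
\end{proof}

\begin{lm}\label{saddle}
Let $\theta>0$ be small and $\zeta=-\sinh^2(\theta/2)$. There are $f^*,\rho^*\in\bbH$ with
$$f^*(0)=0,\quad f^*(1)=\zeta,\quad\rho^*(0)=1,\quad\rho^*(1)=0,\qquad\|f^*\|_\bbH\le C|\zeta|,\quad\|\rho^*\|_\infty\le2,$$
such that $\Phi(f^*,\rho^*)=-S(\theta)$ and the derivative of $\Phi$ at $(f^*,\rho^*)$ vanishes on $\bbH_0\times\bbH_0$.
\end{lm}
\begin{proof}
For real $f,\rho\in\bbH$ we have $\Phi=\int\lan\rho\psi_\ka\ran d\fm$. Let $M(u)$ be the $2\times2$ involution with eigenvector $(f,1)$ for the eigenvalue $1$ and eigenvector $(1+\rho f,\rho)$ for $-1$. By \eqref{psi}, $(f+\psi_\ka)'=\ka\psi_\ka(1-\rho\psi_\ka)$. This says that $f+\psi_\ka$ is the ratio $Y_1/Y_2$ of a solution of $Y'=-\frac\ka2MY$, for which $Y_2'/Y_2=\ka(\rho\psi_\ka-\frac12)$. Therefore
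\begin{equation}\label{floq}
\lan\rho\psi_\ka\ran=\tfrac12-\ell_\ka(M)/\ka,
\end{equation}
where $\ell_\ka(M)$ is the positive Floquet exponent of this system. It is invariant under conjugation of $M$ by a constant matrix. Since $M$ is even and traceless, it is also invariant under $M\mapsto-M$.

Put $E=e^\theta$. For profiles $a_1,a_2$ with boundary values $0$ and $\theta$, let
$$
f=\frac{(E-1)(1-e^{a_1})}{2(E+e^{a_1})},\qquad\rho=\frac{2(E-e^{a_2})(E+e^{a_1})}{(E^2-1)(e^{a_1}+e^{a_2})}.
$$
This is a local change of variables, and it gives the required boundary values of $f$ and $\rho$. The constant linear map
$$Y\mapsto\big((E-1)Y_2-2EY_1,\ (E-1)Y_2+2Y_1\big)$$
sends the two eigenvectors of $M$ to multiples of $(e^{a_1},1)$ and $(-e^{a_2},1)$. In the new frame, conjugating by $\mathrm{diag}(1,-1)$ and changing the sign of $M$ exchanges $a_1$ and $a_2$. So $\Phi$ is symmetric in $(a_1,a_2)$.

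If $a_1=a_2=a$, the involution becomes $\left(\begin{smallmatrix}0&e^a\\e^{-a}&0\end{smallmatrix}\right)$. The system $Y'=\frac\ka2MY$ then has a solution with $Y_1/Y_2=e^{w_\ka}$, and $\ell_\ka=\frac\ka2\lan\cosh(w_\ka-a)\ran$. Thus $\Phi=-\cS(a)$ on the diagonal. By the symmetry, $(a_\theta,a_\theta)$ is a critical point of $\Phi$.

Finally, $a_\theta=\theta h+O(\theta^2)$ in $\bbH$, where $h$ minimizes $\cE$ subject to $h(0)=0$, $h(1)=1$. Explicitly, $h-\frac12$ is a multiple of $\sum_{k\text{ odd}}k^{-3/2}\cos(\pi ku)$, so $0\le h\le1$. Hence $f^*=O(\theta^2)$ and $\rho^*=1-h+O(\theta)$.
\end{proof}

\subsection{A priori bounds}
We shall change the law of the reversed clocks. For a law $\bP$ on $[0,t]$, let $\bE$ denote the expectation with respect to $\bP$ and a uniform time $s\in[0,t]$. We call a sequence of laws \emph{admissible} if the clocks have predictable intensities $\ga\alpha_x(s)$ with
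$$\alpha_x\le C,\qquad\bE\sum_x(\alpha_x-1)^2\le CN^{-1/2}.$$
The Poisson law is admissible. The \emph{drift} of a process is the density of its compensator under $\bP$.

Let $f$ be a polynomial with $f(0)=0$, and let $F=\cP f$. By \eqref{LB} and \eqref{ptw},
\begin{equation}\label{gauge}
\max_x|w_x(F)|+|Fe_1|+|(F-f(1))e_N|\lesssim N^{-3/4},\qquad\|\cL F\|_1\lesssim N^{-1/2}.
\end{equation}

\begin{lm}\label{apr}
If $\varphi\in C^1[0,1]$ and $\varphi(0)=0$, the laws with density proportional to $e^\Xi$, $\Xi=\sum_i\varphi(\tau_i)$, are admissible. For any admissible sequence and any $\zeta<1$, $\zeta\ne0$,
\begin{equation}\label{apr1}
\bE\tr\cT\lesssim b_N,\qquad\bE\big(|(1-D)e_1|^2+|De_N|^2\big)\lesssim N^{-1/2}.
\end{equation}
\end{lm}
\begin{proof}
Let $D^0$ solve \eqref{D} with $\zeta=0$. By Lemma \ref{ric}, $\frac12\tr\cT=\int_0^t\tr\Ga_RD^0\,ds$. Take $f=(1-\cos\pi u)/2$ and $F=\cP f$. The drift of $\int_0^s\tr\Ga_RD^0+\frac12\tr FD^0_s$ is
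$$
\tfrac12\tr\big(D^0(\cL F-\{\Ga,F\}+2\Ga_R)\big)+\tr\Ga_LF+\tfrac\ga2\sum_x(\alpha_x-1)\tr(D^0\delta_xF).
$$
Let $h=t\,\bE\sum_x(\alpha_x-1)^2$. By \eqref{gauge}, and since $N\lesssim b_N$,
\begin{equation}\label{trT}
\bE\tr\cT\lesssim b_N+\sqrt{b_Nh}.
\end{equation}
This gives the first bound of \eqref{apr1}. Next, $|De_N|^2\le\lan e_N,De_N\ran$ and $|X_t|\le C\tr\cT$, which bounds $\bE|De_N|^2$. Taking the trace of \eqref{D} then bounds $\bE\lan e_1,(1-D)e_1\ran$, which dominates $\bE|(1-D)e_1|^2$.

One additional ring changes $\mathbf t$ by an operator of rank one. The singular values interlace, so $\Xi$ changes by at most the total variation of $\varphi$. Under the tilted law, $\alpha_x(s)$ is the ratio of the conditional expectations of $e^\Xi$, given the past, with and without an additional ring at $(x,s)$. So it is bounded above and below. Therefore the relative entropy
$$\mathrm{Ent}=\ga t\,\bE\sum_x(\alpha_x\log\alpha_x-\alpha_x+1)$$
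is at least $ch$. By Jensen's inequality and \eqref{trT},
$$\mathrm{Ent}=\bE\Xi-\log\bbE e^\Xi\le\bE\Xi-\bbE\Xi\lesssim b_N+\sqrt{b_Nh}.$$
Hence $h\lesssim b_N$.
\end{proof}

From now on we fix an admissible sequence and $\zeta$ with $0<|\zeta|<\eps_0$. A \emph{gauge} is a sequence of symmetric operators $F$ with $\|F\|\le1/2$ that satisfy \eqref{gauge} with $f(1)=\zeta$. For a gauge put
$$
C=D(1-FD)^{-1},\qquad Y^F=X-\tfrac12\log\det(1-FD),\qquad m_x=\lan v_x,Cv_x\ran\quad(1\le x\le N-1),
$$
and set $m_0=1$, $m_N=0$. The matrix $C$ is symmetric and $\|C\|\le2$. The second bound of \eqref{apr1} holds with $C$ in place of $D$.

We have $(1-FD)^{-1}=1+FC$. So, between the rings, \eqref{D} gives
\begin{align*}
\dot Y^F&=\tfrac12\tr\big(C([F,A]-\{\Ga,F\}+2\zeta\Ga_R)\big)+\tr\Ga_L(F+FCF),\\
\dot C&=(1+CF)\dot D(1+FC)=[A,C]+C[F,A]C+\{\Ga_L,1-C\}-\{\Ga_R,C\}+O_1(N^{-3/4}).
\end{align*}
When $x$ rings, with $w_x=w_x(F)$, the process $Y^F$ jumps by
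$$
j_x=-\tfrac12\log\det(1-\delta_xF\,C)=-2\lan v_x,Cw_x\ran+2m_x\lan w_x,Cw_x\ran+2\lan v_x,Cw_x\ran^2+O(N^{-9/4}),
$$
and $C$ becomes $U_x(C+\phi_x)U_x$, where
$$\phi_x=C(1-\delta_xF\,C)^{-1}-C=C\,\delta_xF\,C+O_1(N^{-3/2}).$$
Consequently the drift of $Y^F$ equals
\begin{equation}\label{drift}
\tfrac12\tr(C\cL F)+2\ga\sum_x\Big(m_x\lan w_x,Cw_x\ran+\lan v_x,Cw_x\ran^2\Big)+\ga\sum_x(\alpha_x-1)j_x+O(N^{-3/4}).
\end{equation}
Moreover, if we write $\dot C=[A,C]+b$ between the rings, then
\begin{equation}\label{Ceq}
b+\ga\sum_x\phi_x=\{\Ga_L,1-C\}-\{\Ga_R,C\}+O_1(N^{-1/2}),\qquad\|\phi_x\|_1\lesssim N^{-3/4}.
\end{equation}

\subsection{Local equilibrium}
Let $\cV$ be the space of finitely supported configurations on $\mathbb Z$ with $\sum q_x=\sum p_x=0$, equipped with the energy norm. It is spanned by the vectors $A^lv_i$ of the infinite chain. For $a\in\cV$ let $a_x$ be its translate by $x$. Sums involving $a_x$ omit a bounded number of sites near the ends.

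\begin{lm}\label{one}
For $a,b\in\cV$ we have $\ \bE\sum_x\big(\lan a_x,Cb_x\ran-\lan a,b\ran m_x\big)^2=o(N)$.
\end{lm}
\begin{proof}
Consider the $4$-tensor $K=\bE[C\otimes C]$ with its Hilbert norm. Let $\cU_x=U_x^{\otimes4}$, and let $Z^{[4]}$ denote the sum of the actions of an operator $Z$ on the four factors. The translates of a vector of $\cV$ form a Bessel sequence. Hence
\begin{equation}\label{bessel}
\sum_x\|(\cU_x-1)T\|^2\lesssim\|T\|^2\qquad\text{for every tensor }T .
\end{equation}
The same bound holds with $\cU_x-1$ replaced by $Z_x^{[4]}$, where $Z_x$ are the translates of a fixed $Z\in\bigwedge^2\cV$. Here $a\wedge b=a\otimes b-b\otimes a$.

\emph{Step 1: $K$ is almost invariant.} We average the evolution equation of $C\otimes C$. Since $(\cU_x-1)^2=-2(\cU_x-1)$, the result can be written as
\begin{equation}\label{Keq}
A^{[4]}K+\ga\sum_x(\cU_x-1)(K+T_x)+T=0,
\end{equation}
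where, with $\tilde b=b+\ga\sum_x\alpha_x\phi_x$,
\begin{align*}
T_x&=\bE\Big[-\tfrac12(\alpha_x-1)(\cU_x-1)C^{\otimes2}+\alpha_x\big((C+\phi_x)^{\otimes2}-C^{\otimes2}\big)\Big],\\
T&=\bE\Big[\tilde b\otimes C+C\otimes\tilde b+\ga\sum_x\alpha_x\phi_x^{\otimes2}\Big]-t^{-1}\bE\big[C_t^{\otimes2}-C_0^{\otimes2}\big].
\end{align*}
The Hilbert--Schmidt norms of $C$ and $\delta_xC$ are $O(\sqrt N)$ and $O(1)$. So $\sum_x\|T_x\|^2\lesssim N^{1/2}$. By \eqref{Ceq} and \eqref{apr1} we have $\bE\|\tilde b\|_1\lesssim N^{-1/4}$, whence $\|T\|\lesssim N^{1/4}$. Also $|\lan K,W\otimes W'\ran|\le4\|W\|_1\|W'\|_1$, so $|\lan K,T\ran|\lesssim N^{3/4}$.

Pair \eqref{Keq} with $K$. As $A^{[4]}$ is antisymmetric, this bounds $\sum_x\|(\cU_x-1)K\|^2$. Then use \eqref{Keq} again, with the adjoint form of \eqref{bessel}. We obtain
\begin{equation}\label{Kinv}
\sum_x\|(\cU_x-1)K\|^2+\|A^{[4]}K\|^2\lesssim N^{3/4}.
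\end{equation}

\emph{Step 2: local rotations.} Let $\mathfrak g$ be the set of $Z\in\bigwedge^2\cV$ with $\sum_x\|Z_x^{[4]}K\|^2=o(N)$. By \eqref{bessel} and \eqref{Kinv}, $\mathfrak g$ is a Lie algebra, and it is stable under $Z\mapsto[A,Z]$ and $Z\mapsto U_iZU_i$. It contains $U_0AU_0-A=2v_0\wedge Av_0$, because
$$(\cU_xA^{[4]}\cU_x-A^{[4]})K=\cU_xA^{[4]}(\cU_x-1)K+(\cU_x-1)A^{[4]}K .$$

Let $\mathcal W=\{b\in\cV:v_0\wedge b\in\mathfrak g\}$. This space contains $v_0$ and $a:=Av_0$. For $b,c\perp v_0$ we have $[v_0\wedge b,v_0\wedge c]=-b\wedge c$, so $\bigwedge^2\mathcal W\subset\mathfrak g$. The identity $[A,v_0\wedge b]=a\wedge b+v_0\wedge Ab$ then shows that $A\mathcal W\subset\mathcal W$.

Suppose that $v_i\in\mathcal W$, and let $l=i\pm1$. The vector $a$ is orthogonal to all the $v$'s, and $\lan v_i,v_l\ran\ne0$. So conjugating $a\wedge v_i$ by $U_l$ shows that $a\wedge v_l\in\mathfrak g$. Since $[a\wedge v_0,a\wedge v_l]=-|a|^2v_0\wedge v_l$, we get $v_l\in\mathcal W$. By induction $\mathcal W=\cV$, and $\mathfrak g=\bigwedge^2\cV$.

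\emph{Step 3: conclusion.} Let $a,b=b^1,b^2,\dots,b^k\in\cV$ be orthonormal. A rotation in the plane of $b$ and $b^i$ fixes $a$ and takes $b$ to $b^i$. By Step 2,
$$\sum_x\bE\lan a_x,Cb_x\ran^2=\sum_x\bE\lan a_x,Cb^i_x\ran^2+o(N).$$
Average over $i$ and use $\sum_i\lan a_x,Cb^i_x\ran^2\le4$. As $k$ is arbitrary, the lemma follows for $a\perp b$. For a unit vector $a$, apply this to the orthogonal pair $a\pm v_0$. The general case follows by polarization.
\end{proof}

\subsection{Continuity up to the thermostats}
Let $f$ be a polynomial with $f(0)=0$, $f(1)=\zeta$ and $\|f\|_\infty\le\eps_0$. We use the gauge $\cP f$ and write $C^f$ for the corresponding matrix $C$. Define $\rho^f_N(s,u)=m_x$ for $x\le nu<x+1$, and put $E_x=\frac12\tr(\cP_xC^f)$.

By \eqref{decay}, the times $s>s_1$ contribute $O_1(s_1^{-1/2})$ to the integral that defines $\cP_x$. For $s\le s_1$ and $x$ far from the ends, $e^{sB^T}v_x$ is uniformly approximated by a Taylor polynomial, which is the translate of a vector of $\cV$. Since $\tr\cP_x\to2$, Lemma \ref{one} implies that
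\begin{equation}\label{loc}
\bE\sum_x(E_x-m_x)^2=o(N),\qquad\bE\sum_x\Big(\sum_yP_{xy}(m_y-m_x)\Big)^2=o(N).
\end{equation}

Let $g_0=g_N=0$ and $G=\cP g$. By \eqref{LB},
$$
\tr(C\cL G)=-4\ga\cE_N(g,m)+4\ga\lan Gv_0,(C-1)v_0\ran+4\ga\lan Gv_N,Cv_N\ran .
$$
The drift of $\tr(GC)=2\sum_xg_xE_x$ is this quantity plus
$$
\tr\Big(G\Big(b+\ga\sum_x\phi_x\Big)\Big)+\ga\sum_x\Big[(\alpha_x-1)\tr(\delta_xG\,C+G\phi_x)+\alpha_x\tr(\delta_xG\,\phi_x)\Big].
$$
Lemma \ref{form} bounds $|Gv_0|^2+|Gv_N|^2+\sum_x|w_x(G)|^2$ by $\cE_N(g)$, and it bounds $\|G\|^2$ by $CN^{1/2}\cE_N(g)$. With \eqref{Ceq} and \eqref{apr1} we obtain
\begin{equation}\label{lin}
\Big|\text{drift of }\sum_xg_xE_x+2\ga\cE_N(g,m)\Big|\le\eta\,\cE_N(g)^{1/2},\qquad\bE\eta^2\lesssim N^{-1/2},
\end{equation}
where the process $\eta$ does not depend on $g$.

Let $\rho^0=(1+\cos\pi u)/2$, and for $J\ge1$ put
$$\mathcal K_J(\rho)=\inf_{g\in\bbH_0}\big\{\cE(g)+J\|\rho-\rho^0-g\|_{L^2}^2\big\}.$$

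\begin{prop}\label{two}
We have $\limsup_N\bE\,\mathcal K_J(\rho_N^f)\le C_f$, where $C_f$ does not depend on $J$.
\end{prop}
\begin{proof}
Let $m^0$ be the sampled profile $\rho^0$, with its end values replaced by $1$ and $0$. Then $\cE_N(m^0)\lesssim N^{-1/2}$. On $\{1,\dots,N-1\}$ put $\mu=m-m^0$ and $\varepsilon=E-m^0$. Let $\bL$ be the operator of the form $\cE_N$ restricted to functions that vanish at $0$ and $N$. Set
$$
l_J=JN^{-3/2},\qquad\delta=J^{-3/2},\qquad\Theta=\frac{1(\bL\le\delta)}{\bL+l_J},\qquad\mathcal D=\lan\varepsilon,\bL\Theta\varepsilon\ran .
$$
Apply \eqref{lin} with $g=\Theta\varepsilon$, for which $\cE_N(g)\le\mathcal D/l_J$. We find that the drift of $\lan\varepsilon,\Theta\varepsilon\ran$ is at most
$$
-4\ga\mathcal D+C\mathcal D^{1/2}\Big(|\varepsilon-\mu|+l_J^{-1/2}(\eta+N^{-1/4})\Big)+C\sum_y\lan\Delta_y\varepsilon,\Theta\Delta_y\varepsilon\ran .
$$
Here $\Delta_y\varepsilon$ is the jump at a ring of $y$. For $G=\cP g$ it is given by
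$$2\lan g,\Delta_y\varepsilon\ran=\tr(\delta_yG\,C)+\tr(U_yGU_y\phi_y).$$

We estimate the contributions of these two terms to the last sum in the drift. For the first term, expand in the eigenvectors of $\bL$ and use $\sum_y|w_y(G)|^2\le\cE_N(g)$. Each eigenvalue below $\delta$ then contributes $O(1)$. By \eqref{coer} and the min-max principle there are $O(\delta^{2/3}N)=O(N/J)$ of them. The second term is $O(N^{-1/2}\cE_N(g)^{1/2})$. Since $\Theta\le\bL^{-1}$, it contributes $O(1/N)$ for each $y$.

Finally, $\lan\varepsilon,\Theta\varepsilon\ran\lesssim N^{5/2}=o(Nt)$. Integrating in time and using \eqref{loc}, we conclude that
$$\bE\mathcal D\le C_fN/J+o(N).$$

Put $\mu'=1(\bL\le l_J)\varepsilon$. Then $\cE_N(\mu')\le2l_J\mathcal D$ and $|1(l_J<\bL\le\delta)\varepsilon|^2\le2\mathcal D$. By \eqref{loc} we have $\bE|\bL\varepsilon|^2=o(N)$, so the part of $\varepsilon$ above $\delta$ is negligible. Therefore
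$$\bE\big[N^{1/2}\cE_N(\mu')+JN^{-1}|\mu-\mu'|^2\big]\le C_f+o(1).$$
By \eqref{coer}, the cosine interpolant of $\mu'$ is bounded in $\bbH$ in mean square. It vanishes at $u_0$ and $u_N$. By the H\"older embedding of $\bbH$, it is therefore within $o(1)$ of $\bbH_0$, and within $o(1)$ in $L^2$ of the step function given by $\mu'$. The claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem is a consequence of the following statement about mean values.

\begin{prop}\label{mean}
There is $\theta_0>0$ such that, for $0<\theta<\theta_0$, $\zeta=-\sinh^2(\theta/2)$ and every admissible sequence of laws, $\ b_N^{-1}\bE X_t\to-S(\theta)$.
\end{prop}

We first deduce the theorem, and prove the proposition afterwards.

\emph{Parts ii) and iv).} Let $\nu_N=(2b_N)^{-1}\sum_i\tau_i\delta_{\tau_i}$. For an admissible sequence, the measures $\bE\nu_N$ have bounded mass by \eqref{apr1}. By Lemma \ref{ric} and Proposition \ref{mean}, any limit point $\nu$ satisfies the identity in ii) for $\theta<\theta_0$. This identity determines the moments of $\nu$. So $\bE\nu_N\to\nu$, and the limit depends neither on the admissible sequence nor on the parameters.

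Both sides of ii) are analytic in $\theta>0$ by Lemma \ref{S}, so ii) holds for all $\theta$. The bounds in iv) are part of the same lemma. At $\zeta=-\sinh^2(\theta/2)$ we have $\arcsin^2\sqrt\zeta=-\theta^2/4$. So the last claim of iv) follows by analyticity.

\emph{Part iii).} Let $\Xi=\sum_i\varphi(\tau_i)$, and let $\bP$ be the law with density proportional to $e^\Xi$. Then
$$\bbE\Xi\le\log\bbE e^\Xi=\bE\Xi-\mathrm{Ent}\le\bE\Xi .$$
Both the Poisson law and $\bP$ are admissible, by Lemma \ref{apr}. After division by $b_N$, both bounds tend to $2\int\tau^{-1}\varphi\,d\nu$.

\emph{Part i).} The limit of the generating function is iii) with $\varphi=-\frac12\log(1-\zeta\tau)$. The large deviation upper bound follows from Chebyshev's inequality.

For the lower bound we argue as for Gaussian quadratic forms, cf.\ \cite{BGR}. The limit in iii) is linear in $\varphi$, so $\nu_N\to\nu$ in probability.

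We also have $\tau_1\to1$ in probability. Indeed, let $\Sigma_s$ be the conditional covariance of $z_s$ when $T_L=0$, $T_R=1$. Then $\tau_1\ge\lan e_N,\Sigma_te_N\ran$. The process $1-\Sigma$ has the law of the solution of \eqref{D} with $\zeta=0$. So $\bbE\lan e_N,(1-\Sigma_s)e_N\ran$ has time average $\bbE\tr\cT/(2\ga_Rt)\to0$. It is also non-increasing in $s$, because $\bbE\Sigma_s$ is the integral over $[0,s]$ of a positivity preserving semigroup applied to $2\Ga_R$.

It is therefore enough to prove the lower bound conditionally on clocks for which $\nu_N\to\nu$ and $\tau_1\to1$. Factor
$$1-\zeta(\la)\tau=(1-\la T^+(\tau))(1-\la T^-(\tau)),\qquad T^+(1)=T_L,\quad T^-(1)=-T_R .$$
By Lemma \ref{ric}, the conditional law of $Q_t$ is that of $\frac12\sum_i(T^+(\tau_i)\xi_i^2+T^-(\tau_i)\tilde\xi_i^2)$, with independent standard Gaussians $\xi_i,\tilde\xi_i$. Removing one term does not change the limiting generating function $\Lambda\circ\zeta$, which is analytic and strictly convex. Exponential tilting, as in the G\"artner--Ellis theorem \cite{DZ}, gives the lower bound at every point $j_\la=(\Lambda\circ\zeta)'(\la)$.

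Suppose that $j$ lies to the right of all these points. Let the term $\frac12T^+(\tau_1)\xi_1^2$ supply the excess $(j-j_\la)b_N$. The total cost is $I(j_\la)+(j-j_\la)/T_L$, which tends to $I(j)$ as $\la\uparrow1/T_L$. Points to the left are treated in the same way with $\tilde\xi_1$. \qed

\subsection*{Proof of Proposition \ref{mean}}
We begin by computing the drift of $Y^F$ for a gauge adapted to a trial profile $\rho$.

\begin{lm}\label{trial}
Let $f,\rho$ be polynomials with $f(0)=0$, $f(1)=\zeta$, $\|f\|_\infty\le\eps_0$ and $\|\rho\|_\infty\le3$. For every $\eps>0$ there is a gauge $F$, with $F-\cP f$ of rank $O(\sqrt N)$, such that the drift of $Y^F$ equals $(\ga n)^{-1/2}(\Phi(f,\rho)+r)$, where
$$|r|\le C_f\|\rho^f_N-\rho\|_{L^1}+r',\qquad\limsup_N\bE r'\le\eps .$$
The constant $C_f$ does not depend on $\rho$ or $\eps$.
\end{lm}
\begin{proof}
Let $0\le\chi(\ka)\le1$ be a cutoff. Let $\tilde\psi$ be the product of $\chi$ and a Fej\'er mean in $u$ of the solution $\psi_\ka$ of \eqref{psi}. Then $\tilde\psi$ is a symbol and $|\tilde\psi|\le\min\{4\eps_0,C_f/\ka\}$. As $\chi\uparrow1$ and the order of the mean grows, $\tilde\psi\to\psi$ in $L^2(du\,d\fm)$. We write $\eps'$ for any quantity that tends to zero when first $N\to\infty$ and then this limit is taken.

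Define
$$
y_x=\Op(\tilde\psi)v_x,\qquad F=\cP f+F^1,\qquad F^1=4\ga\,\cG\Big(\sum_x\rho_x\,y_x\otimes y_x\Big).
$$
The sum inside $\cG$ is $\Op(\tilde\psi)V_\rho\Op(\tilde\psi)$. So Lemma \ref{op} gives
$$F^1=\Op(R_\ka(\rho\tilde\psi^2))+o(1).$$
Thus $F^1$ has rank $O(\sqrt N)$, and $\|F\|\le1/2$ for large $N$. Put $\beta_x=\lan v_x,(F-f_x)v_x\ran$ and $w_x=w_x(F)$. By \eqref{ptw}, Lemma \ref{op} and the bound on $\tilde\psi$, for large $N$ we have
\begin{equation}\label{unif}
|\beta_x|+|(F-f_x)v_x|^2+|y_x|^2\le C_fN^{-3/2}.
\end{equation}
By \eqref{LB},
\begin{equation}\label{LF}
\cL F=4\ga\sum_{x=1}^{N-1}\big(\beta_x\,v_x\otimes v_x-\rho_x\,y_x\otimes y_x\big)+O_1(N^{-3/4}).
\end{equation}
In particular $F$ is a gauge.

We claim that
\begin{equation}\label{wy}
\sum_x|w_x-y_x|^2=\eps'N^{-1/2}.
\end{equation}
Let $y^0_x=(\cP f-f_x)v_x$. The diagonal matrix $\Op(\chi)$ commutes with $B$. So parts 2) and 3) of Lemma \ref{op} give $\Op(\chi)y_x^0=\Op(\chi\psi^0)v_x+o(N^{-3/4})$. By Lemmas \ref{form} and \ref{op} and by \eqref{ER},
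$$
2\ga\sqrt{\ga n}\sum_x\big(|y_x^0|^2-|\Op(\chi)y^0_x|^2\big)\to\int(1-\chi^2)\lan(\psi^0_\ka)^2\ran\,d\fm .
$$
As $(1-\chi)^2\le1-\chi^2$, it follows that $\sum_x|(1-\Op(\chi))y^0_x|^2=\eps'N^{-1/2}$. Up to errors of this size, $w_x=y_x^0+F^1v_x+O(N^{-3/2})$ therefore equals $\Op(\chi\psi^0+R_\ka(\rho\tilde\psi^2))v_x$. By \eqref{psi}, this symbol is $\eps'$-close to $\tilde\psi$ in $L^2(du\,d\fm)$. This proves \eqref{wy}.

All the $y_x$ lie in the range of one projection $\Pi$ of rank $O(\sqrt N)$. Hence
$$\sum_x\lan v_x,Cy_x\ran^2\le\max_x|y_x|^2\sum_x|\Pi Cv_x|^2=O(N^{-1}).$$
With \eqref{wy}, this gives $\sum_x(\lan v_x,Cw_x\ran^2+j_x^2)=\eps'N^{-1/2}$. By admissibility, $\bE\sum_x|\alpha_x-1||j_x|=\eps'N^{-1/2}$.

Now insert \eqref{LF} and \eqref{wy} in \eqref{drift}. Up to an error of mean size $\eps'N^{-1/2}$, the drift equals
$$
2\ga\sum_x\rho_x\beta_x+2\ga\sum_x(m_x-\rho_x)\big(\beta_x+\lan w_x,Cw_x\ran\big).
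$$
The first sum is $-2\ga\cE_N(f,\rho)+2\ga\sum_x\rho_x\lan v_x,F^1v_x\ran+O(N^{-3/2})$. By Lemmas \ref{form} and \ref{op}, it equals $(\ga n)^{-1/2}(\Phi(f,\rho)+\eps')$. The second sum is estimated by \eqref{unif}. In it we may replace $m_x$ by $\lan v_x,C^fv_x\ran$, since $\|C-C^f\|_1=O(\sqrt N)$.
\end{proof}

Fix $\zeta$ and $(f^*,\rho^*)$ as in Lemma \ref{saddle}. Let $g_i$ be the $L^2$-orthonormal eigenfunctions of the form $\cE$ on $\bbH_0$. On $\bbH_0$ we have $\cE(f^*,\cdot)=\partial_\rho\Psi(f^*,\rho^*)$, and $\cE(g_i,\cdot)$ is a multiple of $\lan g_i\,\cdot\ran$. Both functionals are bounded in the supremum norm, and $\bbH_0$ has codimension two in $\bbH$. So $\fL f^*$ and $\fL g_i$ are finite measures. By density, the two identities extend to continuous functions that vanish at $0$ and $1$.

Let $\mathfrak F$ be the countable set of functions $f=f^*+g$, where $g$ is a rational combination of the $g_i$ and $\|f\|_\bbH<\eps_0/2$. We approximate each $f\in\mathfrak F$ by its Fej\'er means, corrected by multiples of $1$ and $\cos\pi u$ so as to have the boundary values $0$ and $\zeta$. These polynomials $f_l$ converge to $f$ in $\bbH$, and $\fL f_l\to\fL f$ weakly with bounded mass. Let $\mathfrak F_0$ be the set of all these polynomials with $\|f_l\|_\infty\le\eps_0$.

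\emph{Step 1: passage to the limit.} Fix $L\ge1$. Divide $[0,t]$ into equal windows of length $(1+o(1))L\sqrt\ga\,n^{3/2}$, and choose one uniformly at random. Parametrize it linearly by $s(\sigma)$, $0\le\sigma\le L$. For $f\in\mathfrak F_0$ consider the processes
$$
y_N^f(\sigma)=n^{-1}\big(Y^{\cP f}_{s(\sigma)}-X_{s(0)}\big)\qquad\text{and}\qquad\rho_N^f(s(\sigma),\cdot).
$$
Replacing $\cP f$ by a gauge from Lemma \ref{trial} changes $y_N^f$ by $O(N^{-1/2})$. The martingale part of $y^f_N$ has variance $O(1/N)$. So by that lemma with $\rho=0$, the process $y_N^f$ is bounded and uniformly Lipschitz, up to an error whose supremum tends to zero in mean.

Next let $g$ be a polynomial in $\bbH_0$. By \eqref{lin} and \eqref{ptw}, $n^{-1}\sum_xg_xE_x$ has a drift that is bounded in mean square on the scale $\sigma$. Its martingale part vanishes in the limit. By \eqref{loc}, it is close to $\lan g\rho_N^f\ran$. Together with the spatial compactness given by Proposition \ref{two}, this shows that $\rho^f_N$ is tight in $L^2([0,L]\times[0,1])$.

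Along a subsequence, the family $(y^f_N,\rho^f_N)_{f\in\mathfrak F_0}$ therefore converges in law to some $(y^f,\rho^f)_{f\in\mathfrak F_0}$. The following statements hold almost surely, for almost every $\sigma$.

The functional $\mathcal K_J$ is continuous on $L^2$. As $J\to\infty$ it increases to $\cE(\rho-\rho^0)$ if $\rho-\rho^0\in\bbH_0$, and to $+\infty$ otherwise. So, by Proposition \ref{two}, $\rho^f(\sigma)$ is continuous, with boundary values $1$ and $0$. It is bounded by $2$.

For two profiles $f,f'$ we have $\|C^{f'}-C^f\|\le4\|f'-f\|_\infty$ and
$$Y^{\cP f'}-Y^{\cP f}=-\tfrac12\log\det\big(1-\cP(f'-f)C^f\big).$$
Expanding the determinant and using \eqref{loc}, we get
\begin{equation}\label{lip}
\|\rho^{f'}-\rho^f\|_\infty\le4\|f'-f\|_\infty,\qquad\big|y^{f'}-y^f-\lan(f'-f)\rho^f\ran\big|\le C\|f'-f\|_\infty^2 .
\end{equation}

Lemma \ref{trial}, with $\eps\to0$, gives $|\dot y^f-\Phi(f,\rho)|\le C_f\|\rho^f(\sigma)-\rho\|_{L^1}$. This holds simultaneously for a countable dense set of polynomials $\rho$. Letting $\rho\to\rho^f(\sigma)$ uniformly, we arrive at the Hamilton--Jacobi equation
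\begin{equation}\label{HJ}
\dot y^f(\sigma)=\Phi\big(f,\rho^f(\sigma)\big).
\end{equation}

For $f\in\mathfrak F$, the sequences $y^{f_l}$ and $\rho^{f_l}$ converge uniformly, by \eqref{lip}. Their limits define $y^f$ and $\rho^f$. The continuity of $\rho^f$, its boundary values, \eqref{lip} and \eqref{HJ} all carry over to $\mathfrak F$.

\emph{Step 2: relaxation to the critical profile.} Write $\rho=\rho^{f^*}$ and $\mu=\rho-\rho^*$. Let $g$ be a rational combination of the $g_i$, and put $\rho^\eps=\rho^{f^*+\eps g}$ for small rational $\eps$. The difference $\rho^\eps-\rho$ is continuous, vanishes at $0$ and $1$, and is at most $4|\eps|\|g\|_\infty$. Taylor's formula gives
\begin{align*}
\Phi(f^*+\eps g,\rho^\eps)-\Phi(f^*,\rho)={}&\eps\big(-\lan\rho\,\fL g\ran+\partial_f\Psi(f^*,\rho)[g]\big)\\
&-\lan(\rho^\eps-\rho)\fL f^*\ran+\partial_\rho\Psi(f^*,\rho)[\rho^\eps-\rho]+O_g(\eps^2).
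\end{align*}
Replace the base point $\rho$ by $\rho^*$, keeping the increment $\rho^\eps-\rho$. Then the first order terms on each line vanish, by Lemma \ref{saddle}. So, by \eqref{cauchy}, the right side equals
$$-\eps\lan\mu\,\fL g\ran+O\big(|\eps\zeta|\,\|g\|_\bbH\|\mu\|_\infty\big)+O_g(\eps^2).$$
Integrate in $\sigma$, use \eqref{HJ} and \eqref{lip}, and let $\eps\to0$. We find that $\lan g\mu\ran$ is Lipschitz in $\sigma$ and that
$$
\Big|\frac d{d\sigma}\lan g\mu\ran+\lan\mu\,\fL g\ran\Big|\le C|\zeta|\,\|g\|_\bbH\|\mu\|_\infty ,
$$
with an absolute constant $C$. By continuity, this holds for all $g$ in the span of $g_1,\dots,g_J$.

Take for $g$ the projection $\mu_J$ of $\mu$ on this span. Since $\|\mu\|_\infty\le4$, we obtain
$$
\int_0^L\cE(\mu_J)\,d\sigma\le C+C\zeta^2\int_0^L\|\mu\|_\infty^2\,d\sigma .
$$
Let $J\to\infty$. It follows that $\mu(\sigma)\in\bbH_0$ for almost every $\sigma$, so $\|\mu\|_\infty^2\le C\cE(\mu)$. If $\theta_0$ is small, the last term can be absorbed. Hence
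$$\int_0^L\|\mu\|_\infty^2\,d\sigma\le C,\qquad\text{with $C$ independent of }L .$$
By criticality and \eqref{cauchy}, $|\Phi(f^*,\rho)+S(\theta)|\le C\|\mu\|^2_\infty$. So \eqref{HJ} yields
\begin{equation}\label{end}
\big|y^{f^*}(L)-y^{f^*}(0)+LS(\theta)\big|\le C .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{lip}, the bound \eqref{end} also holds, with a larger absolute constant, for any $f\in\mathfrak F_0$. The increments $y_N^f(L)-y_N^f(0)$ are uniformly integrable, by Step 1. Averaging over the windows telescopes, and the determinant in $Y^{\cP f}$ contributes $O(N)=o(b_N)$. So the mean increment is $L\,b_N^{-1}\bE X_t+o(1)$.

Every limit point of $b_N^{-1}\bE X_t$ is therefore within $C/L$ of $-S(\theta)$. Since $L$ is arbitrary, the proposition follows. \qed

\end{document}
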